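# A short proof of the volume stability of plank covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakaev and Yehudayoff proved that if finitely many planks cover a symmetric convex body $K$ except for a hole $H\subset rK$, with $r$ small, then their overlap is at least $c|H|/r$. This settled A. Bezdek's conjecture on covering an annulus by planks. We give a short, self-contained proof with explicit constants. It yields a stronger inequality that needs no assumption on the position of the hole.

## 1. Introduction

A *plank* is the closed region between two parallel hyperplanes, and its *width* is the distance between them. Throughout, $K\subset\mathbb R^n$ is an origin-symmetric convex body, $n\ge2$, and $P_1,\dots,P_N$ are planks. Define the multiplicity, the hole and the overlap by
$$
M=\sum_i \mathbf 1_{P_i},\qquad H=K\setminus\bigcup_i P_i,\qquad I=\int_K (M-1)_+ .
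$$
Writing $|\cdot|$ for volume, we have
$$
\sum_i|P_i\cap K|=|K|+I-|H|,\qquad \int_K|M-1|=|H|+I. \tag{1}
$$
We write $D$ for the unit disk in the plane.

### Previous results

Bang [4] solved Tarski's plank problem [8]: planks covering a convex body have total width at least the width of the body. A. Bezdek [5] asked whether this bound survives the removal of a small homothetic copy of the body, and proved that it does for the square. Polygons are treated in [9] and cubes in [7, 1, 2]. The disk with a concentric hole remained open until the following theorem.

**Theorem 1** (Bakaev and Yehudayoff [3, Theorems 1.1–1.3]). *There is an absolute constant $c>0$ such that the following holds whenever $H\subset rK$ and $0<r\le c$.*

*(a) $\displaystyle\sum_i|P_i\cap K|\ge |K|+\frac cr|H|$.*

*(b) If $K=D$, then the total width of the planks is at least $2$.*

To my knowledge, the proof in [3] is the only one so far. It gives a planar constant of order $10^{-25}$. As reported there, Akopyan formalized the proof of (b) in Lean.

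### What is new

We prove Theorem 1 with $c=10^{-7}$. It follows from an inequality that holds for every finite family of planks.

**Theorem 2.** *For every $r>0$,*
$$
|H\cap rK|\le Cr\,(|H|+I),
$$
*where $C=10^6$ if $K=D$, and $C=3\cdot10^6$ in general.*

The idea is to regard each planar plank as a continuum of parallel lines. We discard the lines that spend more than a fixed length near the overlap, at a cost of $O(I)$ in total width. If two surviving lines cross, then both run through disks that the surviving lines leave at least half uncovered. So we can discard all crossing lines too, and the uncovered area grows only by a constant factor. What remains is a family of non-crossing chords. Every gap between such chords is long, so only an $O(r)$ share of its area lies near the center.

This avoids both main constructions of [3].

- The flattening of planks into Lipschitz ribbons, with its reduction to triangles and direction packets [3, §3], is replaced by Lemma 4.
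- The iterative pruning of pairs, with its hull estimates, classification of cells and selection of bands [3, §2], is replaced by a test on single lines and by Lemma 5.

Several ideas are taken from [3]: using disks of dense overlap, enlarging the hole by deletions that the overlap pays for, choosing a crossing of maximal angle, and using the area growth of a convex set with a distant point. The reductions in Section 3 also follow [3], where the use of planar sections is credited to Verreault. Lemma 4 is a stopping-time argument in the style of Calderón and Zygmund.

No result of [3] is used. The only outside result we quote is John's theorem in the plane, in Section 3. Section 4, which is not needed for Theorems 1 and 2, finds the optimal power of $r$ in Theorem 2 for Euclidean balls.

## 2. Proof of Theorem 2 for the disk

Let $B(x,h)$ be the open disk with center $x$ and radius $h$, and let $B_t=B(0,t)$. The statement is invariant under scaling, so we take $K$ to be the disk of radius $4$. We may assume $r\le1/4$, since otherwise the statement is trivial.

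**Threads.** Write $P_i=\{x:a_i\le\langle x,u_i\rangle\le b_i\}$ with $\|u_i\|=1$. A *thread* is a line $\{x:\langle x,u_i\rangle=\tau\}$ with $a_i<\tau<b_i$, labeled by $i$. Let $\mu$ be Lebesgue measure on the set of threads, viewed as the disjoint union of the intervals $(a_i,b_i)$. By Fubini's theorem, every Borel set $A$ satisfies
$$
\int_A M=\int \operatorname{len}(\ell\cap A)\,d\mu(\ell). \tag{2}
$$
Likewise, since a chord is no longer than a diameter, every Borel set $S$ of threads satisfies
$$
\Big|B(x,h)\cap\bigcup_{\ell\in S}\ell\Big|\le 2h\,\mu(S). \tag{3}
$$

Two threads *cross* at a point if both contain it and they are not parallel. Let $s(\ell,m)\in[0,1]$ be the sine of the angle between $\ell$ and $m$. It satisfies the triangle inequality, because $|\sin(a+b)|\le|\sin a|+|\sin b|$.

We use the standard Vitali covering estimate twice.

**Lemma 3.** *Let $f\ge0$ be integrable. If $W$ is a union of open disks $B$, each satisfying $\int_Bf\ge|B|$, then $|W|\le9\int f$.*

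*Proof.* Cover a compact subset of $W$ by finitely many of these disks. Go through them from largest to smallest, keeping a disk if it is disjoint from those already kept. The kept disks have total area at most $\int f$, and their threefold enlargements cover the compact set. ∎

### Step 1. Discard the threads that stay near the overlap

Let $U$ be the union of all open disks $B\subset B_4$ with $\int_BM\ge2|B|$. Lemma 3 with $f=(M-1)_+\mathbf 1_K$ gives $|U|\le9I$. Hence
$$
\int_UM\le|U|+I\le10I.
$$
Call a thread $\ell$ *good* if $\operatorname{len}(\ell\cap U)\le\frac1{90}$. By (2), the threads that are not good have measure at most $900I$.

Let $X$ be the set of points of $B_{6/5}$ that lie on no good thread. Almost every point of $X$ lies in $H$ or on a thread that is not good. So (3) gives
$$
|X|\le|H|+\tfrac{12}5\cdot900I=|H|+2160I. \tag{4}
$$

### Step 2. A good thread has few crossings

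**Lemma 4.** *Let $\ell$ be good and let $\beta>0$. The threads $m$ that cross $\ell$ in $B_3$ and satisfy $s(\ell,m)\le\beta$ have measure at most $\pi\beta/45$.*

*Proof.* We may assume $\beta\le1$. A crossing point in $B_3$ is interior to two planks, so $M\ge2$ near it, and it lies in $U$. The set $\ell\cap U$ is a countable union of disjoint open intervals of total length at most $\frac1{90}$. Let $J$ be one of these intervals that meets $B_3$. It suffices to show that the threads $m$ crossing $\ell$ in $J$ with $s(\ell,m)\le\beta$ have measure at most $2\pi h$, where $h=\beta\operatorname{len}(J)$.

Let $p$ be an endpoint of $J$, and let $B=B(p,\sqrt2h)\subset B_4$. Since $p\notin U$,
$$
\int_BM<2|B|=4\pi h^2.
$$
Each of the threads in question passes within distance $h$ of $p$, so it meets $B$ in a chord of length at least $2h$. By (2), their measure is at most $2\pi h$. ∎

### Step 3. Good threads that cross run through half-empty disks

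Let $V$ be the union of all open disks $B$ with $|B\cap X|\ge\frac12|B|$. Lemma 3 with $f=2\cdot\mathbf 1_X$ gives
$$
|V|\le18|X|. \tag{5}
$$

**Lemma 5.** *If a good thread $\ell$ crosses another good thread in $B_1$, then $\ell\cap B_1\subset V$.*

*Proof.* Among the good threads that cross $\ell$ in $B_2$, choose $\ell'$ maximizing $s(\ell,\ell')$. This is possible because there are finitely many directions. Let $q\in B_2$ be the crossing point, and write $s(\ell,\ell')=5h$, so that $0<h\le\frac15$.

Fix $x\in\ell\cap B_1$ and let $B=B(x,h)\subset B_{6/5}$. A good thread $m$ that meets $B$ is of one of two kinds.

1. *The thread $m$ crosses $\ell$ in $B_2$.* Then $s(\ell,m)\le5h$ by maximality.

2. *The thread $m$ does not cross $\ell$ in $B_2$.* Then it is parallel to $\ell$, or it crosses $\ell$ at distance at least $1$ from $x$. Since $\operatorname{dist}(x,m)<h$, in both cases $s(\ell,m)\le h$. Therefore
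$$
4h\le s(\ell',m)\le6h,\qquad
\operatorname{dist}(q,m)\le\operatorname{dist}(x,m)+\|q-x\|\,s(\ell,m)\le4h.
$$
So $m$ crosses $\ell'$ at distance $\operatorname{dist}(q,m)/s(\ell',m)\le1$ from $q$, and hence in $B_3$.

Apply Lemma 4 to $\ell$ with $\beta=5h$, and to $\ell'$ with $\beta=6h$. It shows that the good threads meeting $B$ have measure at most $11\pi h/45$. By (3), they cover area at most $\frac{22}{45}\pi h^2<\frac12|B|$ in $B$. The rest of $B$ lies in $X$, so $x\in B\subset V$. ∎

### Step 4. The gaps between non-crossing threads are long

Call a good thread *free* if it crosses no good thread in $B_1$. For $z\in H\cap B_1$, define the *cell* of $z$ as the set of points of $B_1$ that lie strictly on the same side as $z$ of every free thread.

This cell is convex. It contains a neighborhood of $z$, because $H\cap B_1$ is open. Distinct cells are disjoint, so there are at most countably many, and they cover $H\cap B_1$.

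A point of a cell lies on no free thread. So either it lies on no good thread and belongs to $X$, or it belongs to $V$ by Lemma 5. By (5),
$$
\sum_{G\text{ cell}}|G|\le|X|+|V|\le19|X|. \tag{6}
$$

We claim that every cell $G$ satisfies
$$
|G\cap B_t|\le6t\,|G|\qquad(0<t\le1). \tag{7}
$$
Let $G$ be the cell of $z$. Consider the closed half-planes that contain $z$ and are bounded by free threads. Any finitely many of them have a common point on the unit circle. Otherwise their intersection would be a convex polygon inside $B_1$, and two free threads would cross at one of its vertices. By compactness, some unit vector $v$ lies in all these half-planes.

For $\lambda=0,2t,4t,\dots$ with $\lambda<1$, the sets $(1-\lambda)(G\cap B_t)+\lambda v$ are therefore contained in $G$. They lie in the pairwise disjoint disks $B(\lambda v,t)$. Hence
$$
|G|\ge|G\cap B_t|\sum_{k\ge0}(1-2kt)_+^2
\ge\frac{|G\cap B_t|}{2t}\int_0^1(1-\lambda)^2\,d\lambda
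=\frac{|G\cap B_t|}{6t},
$$
which proves (7).

Finally, take $t=4r$ and combine (7), (6) and (4):
$$
|H\cap rK|\le24r\cdot19\,(|H|+2160I)\le10^6\,r\,(|H|+I).
$$
This proves Theorem 2 for the disk. ∎

## 3. General bodies and total width

**Proof of Theorem 2 in general.** We may assume $r\le\frac1{20}$. Choose a two-dimensional linear subspace $L$ that is parallel to none of the hyperplanes bounding the planks. Then every plank meets every translate of $L$ in a planar plank. By John's theorem [6] for symmetric planar convex bodies, there is an ellipse $E\subset L$ centered at $0$ with
$$
E\subset K\cap L\subset\sqrt2E.
$$

Let $\Pi=z+L$ with $z\in rK$. By convexity and symmetry of $K$,
$$
z+(1-r)E\subset K\cap\Pi,\qquad
rK\cap\Pi\subset z+2r(K\cap L)\subset z+3r(1-r)E.
$$
The disk case is affinely invariant. Applying it to the ellipse $z+(1-r)E$ with ratio $3r$ gives
$$
\operatorname{area}(H\cap rK\cap\Pi)\le3\cdot10^6\,r\int_{K\cap\Pi}|M-1|.
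$$
This also holds, trivially, for the translates $\Pi$ of $L$ that miss $rK$. Integrate over all translates and use (1). ∎

**Proof of Theorem 1 with $c=10^{-7}$.** Suppose $H\subset rK$ and $r\le10^{-7}$. Theorem 2 gives
$$
I-|H|\ge\Big(\frac1{3\cdot10^6\,r}-2\Big)|H|\ge\frac{10^{-7}}r|H|.
$$
By (1), this is (a). It also shows that $I\ge2|H|$.

For (b), we use the classical weight $\omega(x)=(1-\|x\|^2)^{-1/2}$ on $D$, which goes back to Moese and Tarski [8]. Its integral along every chord of $D$ equals $\pi$, and so $\int_D\omega=2\pi$. Moreover, $\omega\ge1$ on $D$ and $\omega\le2$ on $H$. If $w_i$ is the width of $P_i$, then
$$
\pi\sum_iw_i\ge\int_DM\omega=2\pi+\int_D(M-1)\,\omega\ge2\pi+I-2|H|\ge2\pi.\qquad∎
$$

## 4. A by-product: the optimal exponent for balls

The same argument shows that the overlap cannot concentrate near the center either. For balls, this improves the power of $r$.

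**Proposition 6.** *If $K$ is the Euclidean unit ball in $\mathbb R^n$ and $0<r\le1$, then*
$$
\int_{rK}|M-1|\le(4\cdot10^6\,r)^{n-1}\int_K|M-1|.
$$

The exponent $n-1$ is optimal, as shown by two parallel planks that cover all of $K$ except a very thin central slab.

*Proof.* First work in the setting of Section 2. Let $S$ be the set of threads that meet $B_{1/2}$ and are not free. It is a Borel set, because crossing some good thread in $B_1$ is an open condition. By Lemma 5, each good thread in $S$ meets $V\cap B_1$ in length at least $1$. So (2), (4) and (5) give
$$
\mu(S)\le900I+\int_{V\cap B_1}M\le901I+|V|\le4\cdot10^4\,(|H|+I).
$$

No point of $B_1$ lies on two free threads. Indeed, free threads do not cross in $B_1$. If two of them coincided as lines and met $B_1$, their whole chord in $B_4$ would lie in $U$, so they would not be good. Thus, almost everywhere in $B_{1/2}$, the function $(M-1)_+$ is at most the number of threads of $S$ through the point. It follows that
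$$
\int_{B_t}(M-1)_+\le2t\,\mu(S)\qquad(t\le\tfrac12).
$$

Put $f=|M-1|$ and $\delta=1/(4\cdot10^6)$. Adding the last bound, with $t=4r$, to Theorem 2 and rescaling, we get
$$
\int_{rD}f\le\frac r{2\delta}\int_Df
$$
for $r\le\frac18$. This is trivial for $\frac18<r\le1$. Taking $r=\delta$ shows that $\int_Df\le2\int_{D\setminus\delta D}f$. Consequently,
$$
\int_{rD}f\,\|x\|^{n-2}\le\frac{r^{n-1}}\delta\int_{D\setminus\delta D}f\le\Big(\frac r\delta\Big)^{n-1}\int_Df\,\|x\|^{n-2}.
$$

Now work in $\mathbb R^n$. The last inequality applies in almost every two-dimensional linear subspace $L$. By polar coordinates, the rotation-invariant average of $\int_Lg(x)\|x\|^{n-2}\,dx$ over $L$ is a constant multiple of $\int_{\mathbb R^n}g$, for every Borel function $g\ge0$. Averaging over $L$ therefore proves the proposition. ∎
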